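\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Quest}[Thm]{Question}
\newtheorem{Claim}{Claim}
\newcommand{\sat}{\operatorname{sat}}

\begin{document}

\title{Saturated Graphs of Growing Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sat_t(n,p)$ be the least size of a $K_p$-saturated graph of order $n$ whose degrees are all at least $t$. Day proved that $\sat_t(n,p)\ge tn-c(t)$, and Calbet found the order of the best constant for fixed $p$. That constant is exponential in $t$, so the inequality becomes vacuous soon after $t$ passes $\frac12\log_2 n$. We prove a stronger inequality and give constructions that nearly attain it. Together they determine $\sat_t(n,p)$ to within $O(n\log\log n)$ for all $p-2\le t\le\sqrt n$, uniformly in $p$. For fixed $p$, the estimate $tn-o(n)$ breaks down at $t=\frac12\log_2n+\frac14\log_2\log_2n+O(1)$, and from there up to $t=\sqrt n$ we have $\sat_t(n,p)=\frac12tn+\frac14n\log_2(n/t^2)+O(n\log\log n)$.
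\end{abstract}

\textit{2020} Mathematics subject classification: 05C35, 05D05

\section{Introduction}

A graph is \emph{$K_p$-saturated} if it has no clique on $p$ vertices and is edge-maximal with this property. By a theorem of Erd\H{o}s, Hajnal and Moon \cite{EHM}, the sparsest such graph of order $n$ has $(p-2)n-\binom{p-1}{2}$ edges, and all but $p-2$ of its vertices have degree $p-2$. Duffus and Hanson \cite{DH} began the study of what happens when small degrees are forbidden. For $p\ge3$ and $t\ge p-2$, write
\[
\sat_t(n,p)=\min\{e(G): |V(G)|=n,\ G\text{ is $K_p$-saturated},\ \delta(G)\ge t\}.
\]
Throughout the paper we put
\[
q=p-3\qquad\text{and}\qquad r=t-q\ge1 .
\]
Logarithms are to base $2$. Apart from the first three estimates in the next paragraph, all implied constants are absolute.

Earlier work treats $t$ as fixed. Duffus and Hanson proved the lower bound $\frac12(t+p-2)n-O(1)$. This was raised to $tn-o(n)$ by Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK}, and Pikhurko \cite{Pik} reduced the error term. Day \cite{Day} then obtained $tn-O(1)$, which Bollob\'as had conjectured for $p=3$. He deduced that $\sat_t(n,p)=tn-c(t,p)$ once $n$ is large in terms of $t$, where $c(t,p)\le t^{t^{2t^2}}$. The best estimates we know of are those of Calbet \cite{Cal}:
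\begin{equation}\label{calbet}
\Omega\Big(\frac{4^r}{\sqrt r}+p^2\Big)\le c(t,p)\le O\Big(\frac{4^r\min\{p,\sqrt r\}}{\sqrt r}+p^2\Big).
\end{equation}

In view of (\ref{calbet}), no inequality of the form $e(G)\ge tn-c(t)$ can say anything once $r$ is appreciably larger than $\frac12\log n$. For $p=3$ and $t=\lceil\log n\rceil$, say, the results above do not decide whether the answer is close to $tn$ or to the trivial bound $tn/2$. Our first theorem shows that the additive constant drops exponentially if we give up a little in the coefficient of $n$.

\begin{Thm}\label{T1}
Let $p\ge3$, $t\ge p-2$ and $0\le s\le r$ be integers. Every $K_p$-saturated graph $G$ of order $n$ with $\delta(G)\ge t$ satisfies
\[
e(G)\ge\Big(t-\frac s2\Big)n-52\cdot4^{r-s}(s+1)^2\min\Big\{1,\frac{s+1}{\sqrt r}\Big\}-2t^2 .
\]
\end{Thm}

We prove this in Section 2. The case $s=r-1$ is the bound of Duffus and Hanson. The case $s=0$ is Day's theorem, with a constant that matches the left side of (\ref{calbet}), as Calbet conjectured. Our main interest is in the values of $s$ in between. With $s$ chosen according to $n$, Theorem \ref{T1} is nearly best possible all the way up to $t=\sqrt n$.

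\begin{Thm}\label{T2}
Let $n$ exceed a suitable absolute constant, let $1\le p-2\le t\le\sqrt n$, and put $\ell=\frac12\log(n/r^2)$. Then
\[
\sat_t(n,p)=\frac n2\Big(t+p+\min\{r,\ell\}+O\big(\log(\ell+2)\big)\Big).
\]
\end{Thm}

For example, if $p$ and $0<\alpha<\frac12$ are fixed and $t=\lfloor n^\alpha\rfloor$, then
\[
\sat_t(n,p)=\frac{tn}2+\frac{1-2\alpha}{4}\,n\log n+O(n\log\log n).
\]
At $t=\lfloor\sqrt n\rfloor$ the formula has come down to $tn/2+O(pn)$. For fixed $p$ it therefore covers the whole passage from Day's bound to the trivial one. Near the point where $tn$ stops being the right answer we can be more precise.

\begin{Thm}\label{T3}
Let $n,p,t$ be as in Theorem \ref{T2}, and put $\lambda=r-\frac12\log n-\frac14\log r$.
\begin{enumerate}
\item[(i)] If $\lambda\le4$, then $tn-\sat_t(n,p)=\Theta(4^r/\sqrt r+p^2)=\Theta(4^\lambda n+p^2)$.
\item[(ii)] If $\lambda\ge4$, then
\[
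\frac n2\Big(\lambda+\frac12\log\lambda-4\Big)\le tn-\sat_t(n,p)\le\frac n2\Big(\lambda+\frac32\log\lambda+O(1)\Big).
\]
\end{enumerate}
\end{Thm}

In particular, for fixed $p$ and $t\le\sqrt n$, we have $\sat_t(n,p)=tn-o(n)$ if and only if $t-\frac12\log n-\frac14\log\log n\to-\infty$.

Theorems \ref{T2} and \ref{T3} are proved in Section 3. The graphs of Day and of Calbet consist of complete bipartite graphs attached to a small set of vertices of high degree. Such graphs suffice for Theorem \ref{T3}, but in Theorem \ref{T2} they would give $\log(n/r)$ in place of $\log(n/r^2)$. To obtain the correct second term we attach much larger tripartite graphs instead.

\section{Proof of Theorem \ref{T1}}

For a vertex $v$ and a set of vertices $R$, let $N(v)$ be the neighbourhood of $v$, and write $d(v)=|N(v)|$, $N_R(v)=N(v)\cap R$ and $d_R(v)=|N_R(v)|$. Let $e(R)$ count the edges inside $R$, and let $I(R)$ be the intersection of all maximum cliques of $G[R]$. Note that two distinct vertices of a $K_p$-saturated graph are non-adjacent exactly when their common neighbourhood contains a $(q+1)$-clique.

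We use two classical results. The first is Frankl's skew version \cite{Fra} of the Two Families Theorem of Bollob\'as \cite{Bol}. If $(A_i,B_i)$, $1\le i\le m$, are pairs of disjoint sets with $|A_i|\le a$ and $|B_i|\le b$, and $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $m\le\binom{a+b}{a}$. The second is a lemma of Hajnal \cite{Haj}. In a graph with clique number $\omega$, the sizes of the union and of the intersection of all maximum cliques add up to at least $2\omega$. We need the following variant of it.

\begin{Lemma}\label{clique}
Suppose that $G[A]$ has clique number $q+1$, and let $Z$ be a maximal subset of $A$ containing no $(q+1)$-clique. Then $|Z|+|I(A)|\ge2q$.
\end{Lemma}

\begin{proof}
We may assume $q\ge1$. Call $(D,U)$ \emph{admissible} if $D\subseteq U\subseteq Z$, $|D|+|U|\ge2q$, and each vertex of $D$ is adjacent to all other vertices of $U\cup(A\setminus Z)$. The set $A\setminus Z$ is non-empty, and each of its vertices is fully joined to some $q$-clique in $Z$. So, by Hajnal's lemma, the intersection and the union of all $q$-cliques in $Z$ form an admissible pair.

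Take an admissible pair with $|D|$ minimal, and let $Q$ be any $(q+1)$-clique in $A$. Removing $Z\setminus U$ from $Q$ and adding $D$ gives a clique, so $|D\setminus Q|\le|Q\cap(Z\setminus U)|$. It follows that $(D\cap Q,\,U\cup(Q\cap Z))$ is admissible, and minimality gives $D\subseteq Q$. Hence $D\subseteq I(A)$, and $|I(A)|+|Z|\ge|D|+|U|\ge2q$.
\end{proof}

Following Day \cite{Day}, we grow a set of vertices that is closed under bootstrap percolation. Following Calbet \cite{Cal}, we add a whole neighbourhood at each step and count the steps using set pairs and Hajnal's lemma. Besides Lemma \ref{clique}, there are two new points. We percolate with a lower threshold and average over edges, which bounds the \emph{total} size of the two sets in a pair. We also take the steps in increasing order of this total size, so that newly added vertices play no part when pairs of equal total size are compared.

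\begin{proof}[Proof of Theorem \ref{T1}]
Let $V=V(G)$, $\tau=t-s/2>0$ and $h=r-s$. For $R\subseteq V$ and $v\notin R$, put
\[
\varphi(R)=\tau|R|-e(R),\qquad k_R(v)=\tau-d_R(v).
\]
We need an upper bound on $\varphi(V)$. Adding $v$ to $R$ increases $\varphi$ by $k_R(v)$. Call $R$ \emph{closed} if $k_R(v)>0$ for all $v\notin R$. The \emph{closure} of a set is obtained by adding vertices with $k_R(v)\le0$ for as long as possible. Passing to the closure does not increase $\varphi$.

Let $R$ be closed, and let $x,y$ be adjacent vertices outside $R$. The \emph{level} of the ordered pair $(x,y)$ is the integer
\begin{equation}\label{level}
k_R(x)+k_R(y)-s=2q+2h-d_R(x)-d_R(y).
\end{equation}
The pair is \emph{bad for $R$} if its level is positive and $d_{V\setminus R}(x)<2k_R(x)$. The last condition can be rewritten as $d(x)+d_R(x)<2\tau$. Thus a pair that is bad for $R$ is also bad for every closed subset of $R$, and its level there is at least as large.

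\begin{Claim}\label{C1}
If $R$ is closed and no pair is bad for $R$, then $\varphi(V)\le\varphi(R)$.
\end{Claim}

Write $Y=V\setminus R$ and $k=k_R$. Every $v\in Y$ has $d_Y(v)\ge t-d_R(v)=k(v)+s/2>0$, so
\[
\varphi(V)-\varphi(R)=\sum_{v\in Y}k(v)-e(Y)=\sum_{xy\in E(G[Y])}\Big(\frac{k(x)}{d_Y(x)}+\frac{k(y)}{d_Y(y)}-1\Big).
\]
Suppose that the term of some edge $xy$ is positive. We may name its ends so that $k(x)/d_Y(x)>1/2$. Moreover
\[
\frac{k(x)}{k(x)+s/2}+\frac{k(y)}{k(y)+s/2}>1,
\]
which rearranges to $k(x)k(y)>s^2/4$. Hence $k(x)+k(y)>s$ and $(x,y)$ is bad. This contradiction proves Claim \ref{C1}.

\medskip
Start with the closed set $R_0=\emptyset$. As long as some pair is bad for $R_i$, choose a bad pair $(x_i,y_i)$ whose level $\sigma_i$ is as large as possible and, subject to that, with $|I(N_{R_i}(x_i))|$ as large as possible. Put
\[
A_i=N_{R_i}(x_i),\qquad B_i=N_{R_i}(y_i),
\]
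and let $R_{i+1}$ be the closure of $R_i\cup N(x_i)\cup\{x_i\}$. The sets grow strictly, so the process stops.

The vertex $x_i$ has fewer than $2k_{R_i}(x_i)$ neighbours $z$ outside $R_i$. Each of them has $k_{R_i}(z)\le k_{R_i}(y_i)$, as otherwise $(x_i,z)$ would be a bad pair of higher level. Once they have been added, adding $x_i$ changes $\varphi$ by $\tau-d(x_i)\le0$. Therefore
\begin{equation}\label{cost}
\varphi(R_{i+1})-\varphi(R_i)\le2k_{R_i}(x_i)k_{R_i}(y_i)\le\tfrac12(s+\sigma_i)^2 .
\end{equation}
In particular $\varphi(R_1)\le2t^2$. For $i\ge1$, every vertex outside $R_i$ is distinct from and non-adjacent to $x_0$, so its neighbourhood contains a $(q+1)$-clique inside $N(x_0)\subseteq R_i$. Hence $G[A_i]$ and $G[B_i]$ have clique number exactly $q+1$, and (\ref{level}) gives $1\le\sigma_i\le2h-2$.

\begin{Claim}\label{C2}
Let $1\le\sigma\le2h-2$ and $m=2h-\sigma$. The set $J=\{i\ge1:\sigma_i=\sigma\}$ satisfies
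\[
|J|\le1+2^m\min\Big\{1,\frac{s+\sigma}{\sqrt{m+1}}\Big\}.
\]
\end{Claim}

Let $i<j$ belong to $J$. The pair $(x_j,y_j)$ is bad for $R_i$ with level at least $\sigma$, and by the choice of $(x_i,y_i)$ this level is exactly $\sigma$. By (\ref{level}), neither $x_j$ nor $y_j$ has a neighbour in $R_j\setminus R_i$, so
\begin{equation}\label{same}
A_j=N_{R_i}(x_j)\qquad\text{and}\qquad B_j=N_{R_i}(y_j).
\end{equation}
Since $N(x_i)\cup\{x_i\}\subseteq R_j$, the vertices $x_i$ and $y_j$ are distinct and non-adjacent. Their common neighbours lie in $R_j$, hence in $B_j\subseteq R_i$, and hence in $A_i$. Thus
\begin{equation}\label{cross}
A_i\cap B_j\text{ contains a $(q+1)$-clique whenever $i<j$ are in $J$.}
\end{equation}

We may assume that $J$ is non-empty. Let $f$ be its least element, and put $W=I(A_f)$. Consider $j\in J\setminus\{f\}$. By (\ref{cross}) we have $W\subseteq B_j$. By (\ref{same}) and the rule for breaking ties at step $f$, we have $|I(A_j)|\le|W|$. As $x_j$ and $y_j$ are adjacent, $A_j\cap B_j$ contains no $(q+1)$-clique. Extend it to a maximal set $Z_j\subseteq A_j$ with this property, and define
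\[
A_j'=A_j\setminus Z_j,\qquad B_j'=B_j\setminus W .
\]
These two sets are disjoint. If $f<i<j$ are in $J$, then the clique in (\ref{cross}) has a vertex outside $Z_i$. That vertex is not in $B_i$, so it is not in $W$, and it therefore lies in $A_i'\cap B_j'$. Finally, Lemma \ref{clique} gives
\[
|A_j'|\le|A_j|-2q+|W|,\qquad |B_j'|=|B_j|-|W|,
\]
and by (\ref{level}) the two right-hand sides add up to $m$.

By Frankl's theorem, at most $\binom{m}{a-2q+|W|}$ indices $j\in J\setminus\{f\}$ have $|A_j|=a$. Summing over $a$ gives $|J|-1\le2^m$. Also, at most $s+\sigma$ values of $a$ occur, because $0<\tau-|A_j|=k_{R_j}(x_j)<s+\sigma$. Each of the binomial coefficients is at most $2^m/\sqrt{m+1}$, and Claim \ref{C2} follows.

\medskip
It remains to add up. Put $\mu=\min\{1,(s+1)/\sqrt r\}$. Since $s+\sigma+m/2\ge r$, we have $s+\sigma\ge r/2$ or $m\ge r$. In either case the minimum in Claim \ref{C2} is at most $\min\{1,2(s+\sigma)/\sqrt r\}$, and this is at most $2\sigma\mu$ because $s+\sigma\le\sigma(s+1)$. The second summand in Claim \ref{C2} is at least $1$, so $|J|\le4\sigma\mu\,2^{2h-\sigma}$. Now Claim \ref{C1} and (\ref{cost}) give
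\[
\tau n-e(G)=\varphi(V)\le2t^2+2\mu(s+1)^24^h\sum_{\sigma\ge1}\frac{\sigma^3}{2^\sigma}=2t^2+52\mu(s+1)^24^h. \qedhere
\]
\end{proof}

\section{Constructing $K_p$-saturated graphs}

As in \cite{Day}, we build $K_3$-saturated graphs and then add $q$ vertices joined to everything, including each other. The result is $K_p$-saturated and its minimum degree has gone up by $q$. Writing $n'=n-q$ and $\Delta(n',r)=rn'-\sat_r(n',3)$, we obtain
\begin{equation}\label{cone}
tn-\sat_t(n,p)\ge\Delta(n',r)+tq-\binom q2\ge\Delta(n',r)+\frac{q^2}2 .
\end{equation}
To \emph{duplicate} a vertex is to add a new vertex with the same neighbourhood. This preserves $K_3$-saturation in a graph without isolated vertices, and it does not lower the minimum degree.

A \emph{block} is a triangle-free graph whose vertices are divided into independent parts in such a way that
\begin{itemize}
\item every vertex has a neighbour in each part other than its own, and
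\item non-adjacent vertices in different parts have a common neighbour.
\end{itemize}
Duplicating a vertex within its part gives another block. Two partitions of a set are \emph{qualitatively independent} if every class of one meets every class of the other.

All our graphs are \emph{assembled} as follows. Take disjoint blocks and a further set $H$ of vertices. Assign to each block a partition of $H$, with one non-empty class for each part, so that these partitions are pairwise qualitatively independent. Join each part fully to its class. No triangle arises, since the neighbourhood of each vertex of $H$ is independent. Two vertices in the same part, or in different blocks, have a common neighbour in $H$. A vertex of $H$ is fully joined to one part of each block, so it is within distance $2$ of every vertex outside $H$. Thus only pairs inside $H$ can be at distance more than $2$. We add edges inside $H$ for as long as this creates no triangle, and arrive at a $K_3$-saturated graph.

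With complete bipartite blocks this gives the next lemma. The case $s=h$ is essentially the construction of Day, and the case $s=1$ is that of Calbet.

\begin{Lemma}\label{bip}
Let $r=h+s$ with $h,s\ge1$. If $m$ is an integer with $m\le\frac12\binom{2h}{h}$, $ms\ge r$ and $2ms+2h\le n'$, then $\Delta(n',r)\ge ms^2$.
\end{Lemma}

\begin{proof}
Assemble $m$ copies of $K_{s,s}$, using $m$ distinct unordered partitions of a $2h$-set $H$ into halves. Vertices in the blocks have degree $r$, and vertices of $H$ have degree at least $ms\ge r$. The number of edges is at most
\[
ms^2+2msh+2h^2\le r(2ms+2h)-ms^2 .
\]
Now duplicate one vertex of degree $r$ until the order is $n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $4^r/\sqrt r=4^\lambda n$.

(i) The upper bound is the case $s=0$ of Theorem \ref{T1}, since $t^2=O(p^2+r^2)$. For the lower bound it is enough, by (\ref{cone}), to show that $\Delta(n',r)=\Omega(4^r/\sqrt r)$. If $r\le2$, use $K_{r,n'-r}$. If $r\ge3$, apply Lemma \ref{bip} with $s=1$, $h=r-1$ and
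\[
m=\min\Big\{\frac12\binom{2h}{h},\Big\lfloor\frac{n'}2\Big\rfloor-h\Big\}.
\]
Both entries of the minimum are at least $r$, and both are $\Omega(4^r/\sqrt r)$ because $\lambda\le4$.

(ii) For the upper bound, apply Theorem \ref{T1} with $s=\min\{r,\lceil\lambda+\frac32\log\lambda\rceil\}$. If $s=r$, the two subtracted terms are $O(t^2)=O(n)$. Otherwise $4^{r-s}/\sqrt r\le n/\lambda^3$ and $s=O(\lambda)$, so again they are $O(n)$.

For the lower bound, let $s=\lfloor\lambda+\frac12\log\lambda\rfloor-1$ and $h=r-s$. Then $s\ge\lambda/2$ and $h\ge1+\frac12\log(n/\lambda)\ge1$. Furthermore
\[
\binom{2h}{h}\ge\frac{4^h}{2\sqrt h}\ge\frac{4^{\lambda-s}n}{2}\ge\frac{2n}{\lambda}\ge\frac ns .
\]
The integer $m=\lfloor(n'-2h)/(2s)\rfloor$ satisfies $ms\ge n/2-t\ge r$, so Lemma \ref{bip} applies. As $st\le t^2\le n$, it gives $\Delta(n',r)\ge s(n/2-t)\ge(s-2)n/2$, and (\ref{cone}) completes the proof.
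\end{proof}

For Theorem \ref{T2} we want blocks of degree about $s$ with nearly $s^2$ vertices, and these will have three parts. Gargano, K\"orner and Vaccaro \cite{GKV} found the exponential growth rate of families of qualitatively independent partitions into three classes, but our error term allows only a polynomial loss. We achieve this by letting the third class be large. We then pay for its size by making the third part of each block small.

\begin{Lemma}\label{paths}
For each $g\ge1$, a set of size $(g+1)^2+2$ has at least $4^g/((2g+1)(g^2+1))$ pairwise qualitatively independent partitions $(A,B,C)$ with $|A|=|B|=g+1$ and $|C|=g^2+1$.
\end{Lemma}

\begin{proof}
Take the grid $\{0,\dots,g\}^2$ together with two further points $\alpha$ and $\beta$. Let $P$ be a path from $(0,0)$ to $(g,g)$ with unit steps up and to the right. Let $A_P$ consist of $\alpha$ and the points from which $P$ steps up. Let $B_P$ consist of $\beta$ and the points from which $P$ steps right. Let $C_P$ consist of all remaining points, one of which is $(g,g)$. Corresponding classes of any two such partitions meet.

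Let $y_k(P)$ be the height of $P$ after $k$ steps. There are $\binom{2g}{g}\ge4^g/(2g+1)$ paths, and $\sum_ky_k(P)$ takes at most $g^2+1$ values. Keep the paths for which it takes its most common value.

Let $P\ne Q$ be two of these paths. The sequence $y_k(P)-y_k(Q)$ starts and ends at $0$, moves by at most $1$ at a time, has sum $0$ and is not identically $0$. So at some step it moves from $0$ to $1$, and at another from $1$ to $0$. At the former, $P$ steps up and $Q$ steps right from the same point, so $A_P\cap B_Q\ne\emptyset$. At the latter, $P$ steps right and $Q$ steps up from different points of a line $x+y=k$. Each path meets that line only once, so $B_P\cap C_Q$ and $C_P\cap A_Q$ are non-empty. Exchanging $P$ and $Q$ gives the other three intersections.
\end{proof}

Our blocks are defined by sumsets, in the spirit of the maximal triangle-free circulants of Hanson and Seyffarth \cite{HS}.

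\begin{Lemma}\label{blocks}
Let $w\ge10$ and $s\ge12w^2$ be integers.
\begin{enumerate}
\item[(a)] There is a block with parts $X,Y,Z$ whose order $m$ satisfies $s^2/(4w^2)\le m\le6s^2/w^2$, such that $|Z|\le m/w$, the degrees in $X\cup Y$ lie in $[s,s+13]$, and the degrees in $Z$ lie in $[s,s+2w]$.
\item[(b)] If $8s\le\rho\le s^2/6$, then there is a block with three equal parts whose order lies in $(\rho-2s,\rho]$ and which is regular of degree $s$ or $s+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a,b\ge5$, let $\Gamma=\mathbb Z_a\times\mathbb Z_b$, and let $J\subseteq\mathbb Z_b$ be either $\{1\}$ or $\{1,2\}$. Define
\begin{align*}
S&=\{(\xi,0):\xi\ne1\}\cup\{(0,\eta):\eta\notin J\},\\
T&=\{(1,\eta):\eta\ne0\}\cup\{(\xi,\eta):\xi\ne0,\ \eta\in J\}.
\end{align*}
The sumset $S+S$ consists of the two axes and the points with $\xi\ne1$ and $\eta\notin J$. That is, $S+S=\Gamma\setminus T$. We also have $\Gamma\setminus S\subseteq T-S$, as the following identities show:
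\begin{align*}
(\xi,\eta)&=(1,\eta)-(1-\xi,0)&&(\xi\ne0,\ \eta\ne0),\\
(0,\eta)&=(2,\eta)-(2,0)&&(\eta\in J),\\
(1,0)&=(1,3)-(0,3).
\end{align*}
Let $X,Y,Z$ be copies of $\Gamma$. For $x\in X$, $y\in Y$ and $z\in Z$, join $x$ to $z$ if $z-x\in S$, join $z$ to $y$ if $y-z\in S$, and join $x$ to $y$ if $y-x\in T$. Since $S+S=\Gamma\setminus T$, the vertices $x$ and $y$ are adjacent exactly when they have no common neighbour. Since $\Gamma\setminus S\subseteq T-S$, non-adjacent pairs $x,z$ and $z,y$ also have common neighbours. So this graph is a block.

For (b), take $J=\{1\}$ and $a+b=\lceil s/2\rceil+3$. Then $|S|=|T|=a+b-3$, so the block is regular of degree $2\lceil s/2\rceil$. As $b$ runs from $5$ to $\lfloor(a+b)/2\rfloor$, the order $3ab$ rises from less than $8s$ to at least $3s^2/16$, in steps smaller than $2s$. One of these orders is as required.

For (a), put $L=\lceil s/(2w)\rceil\ge6w$, and take
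\[
J=\{1,2\},\qquad b=\lceil L/w\rceil+5,\qquad a=L+4-b.
\]
Then $L/w\le b\le2L/w$ and $3w\le L/2\le a\le L$. Also $|S|=a+b-4=L$ and $|T|=2a+b-5=2L-(b-3)$. Replace each vertex of $X\cup Y$ by $w$ copies. The vertices of $Z$ now have degree $2wL\in[s,s+2w)$, while those of $X\cup Y$ have degree
\[
w|T|+|S|=2wL-\big(w(b-3)-L\big).
\]
As $2w\le w(b-3)-L<3w$, this equals $s-d$ for an integer $d$ with $0<d<3w$.

We make up the shortfall by duplicating some vertices of $Z$. For each row $\eta\in\{0,\dots,b-1\}$, duplicate once each of the $d+1\le a$ vertices $(\eta(d+1)+j,\eta)$, where $0\le j\le d$. Each column contains at most $\lceil b(d+1)/a\rceil\le12$ of these vertices. The original neighbourhood in $Z$ of a vertex of $X\cup Y$ consists of all but one point of a row, together with part of a column. So its degree goes up by at least $d$ and at most $d+13$. Degrees in $Z$ do not change. The final order $m$ satisfies
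\[
L^2\le2wab\le m\le3wab\le6L^2,
\]
and $|Z|\le2ab\le m/w$. Since $s/(2w)\le L\le s/w$, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For the lower bound, apply Theorem \ref{T1} with $s=r-\min\{r,\lfloor\ell\rfloor\}$. Then $4^{r-s}(s+1)^2\le4^\ell\cdot4r^2=4n$ and $t^2\le n$, so
\begin{equation}\label{lower}
\sat_t(n,p)\ge\frac n2\big(t+p+\min\{r,\ell\}\big)-O(n).
\end{equation}

For the upper bound, let $g$ be the least positive integer such that, with $w=10g^2$,
\[
\frac{4^g}{(2g+1)(g^2+1)}\ge17w^24^\ell .
\]
Then $\ell\le g\le\ell+O(\log(\ell+2))$.

Suppose first that $r<24w^2$. Then $\log r=O(\log(\ell+2))$. Theorem \ref{T3} gives $\sat_t(n,p)\le tn-\frac n2\max\{0,\lambda-4\}$, and since $\lambda=r-\ell-\frac54\log r$, this is the required bound.

Now suppose that $r\ge24w^2$, so that $\min\{r,\ell\}=\ell$. Put $s=r-g-1\ge r/2\ge12w^2$. Let $H$ be a set of size $(g+1)^2+2\le w$, and let $m$ be the order of the block in Lemma \ref{blocks}(a). As $n$ is large, $n'-|H|\ge8s$, so we can write
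\[
n'-|H|=um+\rho\qquad\text{with integers }u\ge0\text{ and }8s\le\rho<8s+m .
\]
Here $\rho\le7s^2/w^2$, which is at most $s^2/6$ and at most $n/w$. Take $u$ copies of the block from Lemma \ref{blocks}(a), and one block from Lemma \ref{blocks}(b) for this value of $\rho$. The number of blocks is at most
\[
4w^2n/s^2+1\le17w^24^\ell .
\]
By Lemma \ref{paths} we can therefore assemble them, joining the parts $X$, $Y$ and $Z$ of each block to classes of sizes $g+1$, $g+1$ and $g^2+1$ respectively.

Every vertex in a block has degree at least $s+g+1=r$. Every vertex of $H$ is fully joined to a part of the last block, so it has degree at least $(\rho-2s)/3\ge2s\ge r$. The order falls short of $n'$ by less than $2s$. We make it exactly $n'$ by repeatedly duplicating one vertex of a part $X$, which adds $O(r^2)=O(n)$ edges.

The parts $Z$ contain at most $n/w+\rho\le2n/w$ vertices in total. Hence the blocks contain at most
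\[
\frac12\Big((s+13)n+2w\cdot\frac{2n}{w}\Big)=\frac{sn}2+O(n)
\]
edges, and they send at most $(g+1)n+(g^2+1)\cdot2n/w=gn+O(n)$ edges to $H$. There are at most $w^2\le n$ edges inside $H$. Thus $\sat_r(n',3)\le\frac12(r+g)n+O(n)$. Adding $q$ vertices joined to everything gives
\[
\sat_t(n,p)\le\frac n2(2q+r+g)+O(n)=\frac n2\Big(t+p+\ell+O\big(\log(\ell+2)\big)\Big). \qedhere
\]
\end{proof}

Our results do not give the exact value of $c(t,p)$, which remains open. For growing $t$, the remaining uncertainty comes from the gap between (\ref{lower}) and the constructions, which lose polynomial factors in Lemmas \ref{paths} and \ref{blocks}. It cannot be removed simply by replacing the error in Theorem \ref{T2} with $O(1)$. Indeed, when $\lambda$ is bounded, Theorem \ref{T3} shows that $\sat_t(n,p)$ exceeds $\frac n2(t+p+\min\{r,\ell\})$ by $\frac58n\log\log n+O(n)$. We do not know whether a term of this order persists for larger $t$.

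\begin{Quest}
Let $0<\alpha<\frac12$ and $t=\lfloor n^\alpha\rfloor$. Is there a constant $\gamma$ such that
\[
\sat_t(n,3)=\frac{tn}{2}+\frac{1-2\alpha}{4}\,n\log n+(\gamma+o(1))\,n\log\log n,
\]
and if so, what is its value?
\end{Quest}

\end{document}
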